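\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\excur}{\mathcal{E}_\ell(f)}
\newcommand{\connects}{\overset{\excur}{\longleftrightarrow}}
\newcommand{\dchem}{d_{\mathrm{chem}}^{\excur}}
\newcommand{\dist}{\operatorname{dist}}

\title{Chemical distance for smooth Gaussian fields:\\ a short proof of a linear bound}
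\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The excursion sets $\excur=\{f\geq-\ell\}$ of a smooth Gaussian field on $\R^d$ form a continuous percolation model with a critical level $\ell_c$. For $\ell>-\ell_c$, Vernotte proved that, outside an event of polynomially small probability, the chemical distance between two connected points exceeds their Euclidean distance by at most a polylogarithmic factor. We give a short proof of this theorem, which also replaces that factor by a constant. The proof uses no renormalization, no approximation of the field and no regularity of the level sets.
\end{abstract}

\tableofcontents

\section{General introduction and notations}

This paper is about shortest paths in the excursion sets of a smooth Gaussian field on $\R^d$, $d\geq2$. These sets are a continuous counterpart of Bernoulli percolation, with the level in the role of the parameter $p$. On a lattice, a self-avoiding path confined to a box is no longer than the volume of the box. The continuum offers no such bound, and this is the specific difficulty of the problem. We first set up the model, then state the result and compare it with earlier work.

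We write $\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_p$ for the norm of $L^p(\R^d)$, and $B_r:=[-r,r]^d$. Let $W$ be a white noise on $\R^d$ and let $f:=q\ast W$. Throughout, the kernel $q$ satisfies the hypotheses of \cite{V25}, which are the following.

\begin{assumption}\label{a:q}
The function $q:\R^d\to\R$ is radial, non-negative and not identically zero. It is $\mathcal C^{10}$, and its derivatives of order at most $10$ belong to $L^2(\R^d)$. For some $\beta>d$, both $q(y)$ and $\norm{\nabla q(y)}$ are $O(\norm{y}^{-\beta})$ at infinity.
\end{assumption}

The field $f$ is then centered, Gaussian and stationary, and we work with its $\mathcal C^1$ modification. The standard example is the Bargmann--Fock field, for which $q$ is a multiple of $e^{-\norm{y}^2}$. The letters $c,C$ denote positive constants that depend only on $d$, $q$ and the level, and may change from one occurrence to the next.

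For $\ell\in\R$, the \emph{excursion set} is $\excur:=\{y\in\R^d\mid f(y)\geq-\ell\}$. The \emph{critical level} $\ell_c$ is the supremum of the levels at which all components of $\excur$ are almost surely bounded. One has $\ell_c=0$ if $d=2$ \cite{RV,MV} and $\ell_c<0$ if $d\geq3$ \cite{DRRV}. As in \cite{V25}, we rely on the sharpness of the subcritical phase. We state it for $-f$, which has the same law as $f$.

\begin{theorem}[{\cite[Theorem 1.2]{Severo}}]\label{thm:severo}
For every $t>-\ell_c$ there exist $c,C>0$ such that, for all $k\geq2$,
\[
\Proba{\text{some path in }\{f\leq-t\}\text{ joins }B_1\text{ to }\partial B_k}\leq Ce^{-ck}.
\]
\end{theorem}

\begin{definition}
We write $A\connects A'$ if some connected component of $\excur$ meets both $A$ and $A'$. For $\mathcal E\subset\R^d$, the \emph{chemical distance} $d^{\mathcal E}_{\mathrm{chem}}(x,y)$ is the infimum of the Euclidean lengths of the rectifiable paths from $x$ to $y$ in $\mathcal E$, with $\inf\emptyset=\infty$.
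\end{definition}

We prove the following result.

\begin{theorem}\label{thm:main}
Let $q$ satisfy Assumption \ref{a:q} and let $\ell>-\ell_c$. There exists $C>0$ such that, for every $0<\kappa'<\frac1{d-1}$, as $\norm{x}\to\infty$,
\[
\Proba{0\connects x\text{ and }\dchem(0,x)>C\norm{x}}=O\big(\norm{x}^{-\kappa'}\big).
\]
\end{theorem}

Any positive power of $\log\norm{x}$ eventually exceeds $C$, so the main theorem of \cite{V25} follows at once.

\begin{corollary}[Vernotte \cite{V25}]
Under the same hypotheses, let $\delta>0$ and $\kappa(\delta):=(1+\delta)(d-1)\big(\frac12+\frac1{2\beta-d}\big)$. There exists $\kappa'>0$ such that
\[
\Proba{0\connects x\text{ and }\dchem(0,x)>\norm{x}\log^{\kappa(\delta)}\norm{x}}=O\big(\norm{x}^{-\kappa'}\big).
\]
\end{corollary}

The model for these statements is the theorem of Antal and Pisztora \cite{AP}, which gives a linear bound with an exponentially small error in the whole supercritical phase of Bernoulli percolation. Linear bounds for correlated lattice models were obtained in \cite{DRS}. For planar Gaussian fields, Vernotte \cite{V23} proved a bound $\norm{x}\log^{3/2+\delta}\norm{x}$, with an error smaller than ours. He later proved a linear bound for the slope field of a planar Gaussian field at almost every supercritical level \cite{V26}, by renormalization and a Kac--Rice formula. Like \cite{V25}, we do not treat the levels $\ell_c<\ell\leq-\ell_c$ in dimension $d\geq3$.

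The proof in \cite{V25} establishes local uniqueness for a truncated and discretized field, compares the renormalized model with Bernoulli percolation, and controls the two ends of the path by a quantitative implicit function theorem. None of these steps is needed here. Besides Theorem \ref{thm:severo}, we import only three textbook facts on Gaussian measures, each stated where it is used.

Our strategy is as follows. In Section \ref{sec:radius} we attach a \emph{bypass radius}, with exponential tails, to points at unit spacing on the segment $[0,x]$. A deterministic argument bounds the chemical distance by a sum of powers of these radii, provided that $0$ and $x$ can be left along paths that are not too thin. In Section \ref{sec:conc}, Gaussian concentration shows that the sum is of order $\norm{x}$. In Section \ref{sec:local}, a Cameron--Martin shift provides the two paths, and the theorem follows.

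Several ideas come from earlier work. Going around the obstacles met by a segment is the method of \cite{AP}. Bounding the obstacles by Theorem \ref{thm:severo}, thickening paths by a change of level, and treating the endpoints separately are ideas of \cite{V23,V25}. The bypass radius is akin to the effective radius of Can, Nakajima and Nguyen in Bernoulli percolation (see \cite{CN}). The average over levels in Section \ref{sec:conc} is close to Muirhead's use of Lipschitz thresholds \cite{M}. The shift in Section \ref{sec:local} is that of Muirhead and Vanneuville \cite[Proposition 3.6]{MV}.

\section{On the bypass radius}\label{sec:radius}

In this section we define the bypass radius, estimate its tail, and show how it controls the chemical distance. The letters $g,g'$ denote continuous functions on $\R^d$, and we will eventually take $g=f+\ell$.

\begin{definition}
Let $r>0$. A point $y$ is \emph{$r$-good} for $g$ if $g\geq0$ on the open Euclidean ball of radius $r$ around $y$, and \emph{$r$-bad} otherwise. A path is $r$-good (resp.\ $r$-bad) if all its points are. The \emph{bypass radius} of $g$ is
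\[
R(g):=\inf\left\{k\in\{2,3,\dots\}\ \middle|\ \text{no }\tfrac1k\text{-bad path joins }B_1\text{ to }\partial B_k\right\}.
\]
\end{definition}

Thus a single integer controls both the size of the nearby obstacles and the room left between them. The $r$-bad points form an open set, namely the $r$-neighborhood of $\{g<0\}$. The existence of a $\frac1k$-bad path from $B_1$ to $\partial B_k$ is an open condition on $g$ for locally uniform convergence, so $R$ is measurable. Such a path can be stopped when it first hits $\partial B_k$. Hence, for every integer $L\geq2$,
\begin{equation}\label{eq:mono}
g\leq g'\text{ on }B_{L+1}\quad\Longrightarrow\quad\min(R(g'),L)\leq\min(R(g),L).
\end{equation}

\subsection{Tail of the bypass radius}

By Fernique's theorem, an almost surely finite supremum of a centered Gaussian process has a Gaussian tail \cite[Section 2.8]{Bogachev}. This applies to $\sup_{B_1}\norm{\nabla f}$. Stationarity and a union bound then give, for all $k\geq1$ and $u>0$,
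\begin{equation}\label{eq:grad}
\Proba{\sup_{B_{k+1}}\norm{\nabla f}>u}\leq Ck^de^{-cu^2}.
\end{equation}

\begin{lemma}\label{lem:tail}
For every $t>-\ell_c$ there exist $c,C>0$ such that $\Proba{R(f+t)>k}\leq Ce^{-ck}$ for all integers $k\geq2$.
\end{lemma}

\begin{proof}
Fix $s>0$ with $t-s>-\ell_c$. If $R(f+t)>k$, some path in $B_k$ joins $B_1$ to $\partial B_k$ while staying within distance $1/k$ of $\{f<-t\}$. If moreover $\norm{\nabla f}\leq sk$ on $B_{k+1}$, this path lies in $\{f\leq-(t-s)\}$. Theorem \ref{thm:severo} and \eqref{eq:grad} therefore bound the probability by $Ce^{-ck}+Ck^de^{-cs^2k^2}$.
\end{proof}

\subsection{Deterministic argument for the chemical distance}

We need one topological fact, the classical Phragm\'en--Brouwer property of $\R^d$ (see \cite[\S57]{Kuratowski}). For completeness we include the usual proof, by Eilenberg's method of maps to the circle.

\begin{lemma}\label{lem:topo}
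Let $a,b$ lie in different components of an open set $U\subset\R^d$. Then there is a connected set $S\subset\R^d\setminus U$ that meets every path from $a$ to $b$.
\end{lemma}

\begin{proof}
Let $D$ be the component of $a$ in $U$, let $G$ be the component of $b$ in $\R^d\setminus\overline D$, and set $S:=\partial G$. Then $S\subset\partial D\subset\R^d\setminus U$, and every path from $a$ to $b$ meets $S$. The closed sets $\overline G$ and $\R^d\setminus G$ cover $\R^d$ and have intersection $S$. Both are connected: the second is the union of $\overline D$ and the other components of $\R^d\setminus\overline D$, whose closures all meet $\overline D$.

If $S$ were disconnected, there would be a continuous $u:\R^d\to[0,1]$ with $u(S)=\{0,1\}$. The function equal to $e^{i\pi u}$ on $\overline G$ and to $e^{-i\pi u}$ on $\R^d\setminus G$ is well defined and continuous. As $\R^d$ is simply connected, it equals $e^{i\theta}$ for a continuous real function $\theta$. By connectedness, $\theta-\pi u$ is constant on $\overline G$ and $\theta+\pi u$ is constant on $\R^d\setminus G$. So $u$ is constant on $S$, a contradiction.
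\end{proof}

\begin{proposition}\label{prop:det}
Let $x\in\R^d$, let $L\geq2$ be an integer and let $\rho\in(0,1]$. Let $(z_i)$ be finitely many points such that the boxes $z_i+B_1$ cover the segment $[0,x]$, and set $R_i:=R(g(z_i+\cdot))$. Assume that
\begin{itemize}
\item $R_i\leq L$ for every $i$;
\item for each $a\in\{0,x\}$, some $\rho$-good path $\gamma_a$ joins $a$ to $a+\partial B_{3L}$.
\end{itemize}
Then, for a constant $C_d$ depending only on $d$,
\begin{equation}\label{eq:det}
d^{\{g\geq0\}}_{\mathrm{chem}}(0,x)\leq C_d\Big(\sum_iR_i^{2d}+L^d\rho^{1-d}\Big).
\end{equation}
\end{proposition}

\begin{proof}
For $k\geq1\geq r$, the box $B_k$ can be covered by $O((k/r)^d)$ open balls of diameter $r$. Cover in this way each box $Q_i:=z_i+B_{R_i}$ with $r=1/R_i$, and the boxes $B_{3L}$ and $x+B_{3L}$ with $r=\rho$. The diameters of all these balls add up to at most the right-hand side of \eqref{eq:det}. Keep only the balls contained in $\{g\geq0\}$, and let $U$ be their union.

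An open ball of diameter $r$ that contains an $r$-good point is kept. This has two consequences. First, $\gamma_0$ and $\gamma_x$, stopped when they first hit the boundary of their box, lie in $U$. Second, every point of $Q_i\setminus U$ is $\frac1{R_i}$-bad.

It suffices to show that $0$ and $x$ lie in the same component of $U$. Indeed, they are then linked by a chain of distinct kept balls, each meeting the next. By convexity, this chain contains a polygonal path from $0$ to $x$ whose length is at most the sum of the diameters.

Suppose that they lie in different components, and let $S\subset\R^d\setminus U$ be given by Lemma \ref{lem:topo}. Since $S$ meets $[0,x]$, it meets some $z_i+B_1$. We claim that $S\subset Q_i$. The connected set $S$ is contained in the open set
\[
O:=\left\{\tfrac1{R_i}\text{-bad points}\right\}\cup(\R^d\setminus Q_i),
\]
so any two points of $S$ are joined by a path in $O$. If $S\not\subset Q_i$, we get a path in $O$ from $z_i+B_1$ to $\R^d\setminus Q_i$. Stopped when it first hits $\partial Q_i$, it is $\frac1{R_i}$-bad, contrary to the definition of $R_i$. This proves the claim.

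The box $Q_i$ has side at most $2L$, so each of $\gamma_0$ and $\gamma_x$ has an endpoint outside $Q_i$. As $d\geq2$, these two endpoints can be joined in $\R^d\setminus Q_i$. Together with $\gamma_0$ and $\gamma_x$, which lie in $U$, this gives a path from $0$ to $x$ that avoids $S$. This contradicts the choice of $S$.
\end{proof}

\section{Concentration argument}\label{sec:conc}

In this section we bound the sum in \eqref{eq:det}. The Cameron--Martin space of $f$ consists of the functions $q\ast h$ with $h\in L^2(\R^d)$, so the Gaussian concentration inequality reads as follows.

\begin{theorem}[see {\cite[Chapter 4]{Ledoux}}]\label{thm:conc}
Let $F$ be a bounded continuous function on $\mathcal C(\R^d)$. Assume that $|F(g+q\ast h)-F(g)|\leq\Lambda\norm{h}_2$ for all $g\in\mathcal C(\R^d)$ and $h\in L^2(\R^d)$. Then, for all $u>0$,
\[
\Proba{F(f)>\E[F(f)]+u}\leq e^{-u^2/(2\Lambda^2)}.
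\]
\end{theorem}

Given $x$ with $n:=\norm{x}\geq1$, we set
\begin{equation}\label{eq:zi}
z_i:=\frac in\,x\quad\text{and}\quad R_i:=R\big(f(z_i+\cdot)+\ell\big),\qquad0\leq i\leq\lfloor n\rfloor.
\end{equation}
There are at most $2n$ indices, and the boxes $z_i+B_1$ cover $[0,x]$.

\begin{proposition}\label{prop:sum}
Let $\ell>-\ell_c$. There exist $c,C,C_0>0$ such that, for every such $x$ and every integer $L\geq2$,
\[
\Proba{\max_iR_i>L\ \text{ or }\ \sum_iR_i^{2d}>C_0n}\leq Cne^{-cL}+e^{-cn/L^{4d+1}}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tail}, $\Proba{\max_iR_i>L}\leq Cne^{-cL}$. It remains to bound $\sum_i\min(R_i,L)^{2d}$. This sum is not continuous in $f$, but an average over the level makes it Lipschitz. Fix $s>0$ with $\ell-s>-\ell_c$, and set
\[
\Psi(g):=\min(R(g),L)^{2d},\qquad\Phi(g):=\frac1s\int_0^s\Psi(g-t)\,dt,\qquad F(g):=\sum_i\Phi\big(g(z_i+\cdot)+\ell\big).
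\]
By \eqref{eq:mono}, we have $\Psi(g)\leq\Phi(g)\leq\Psi(g-s)$. With stationarity and Lemma \ref{lem:tail}, this gives
\begin{equation}\label{eq:mean}
\sum_i\min(R_i,L)^{2d}\leq F(f)\quad\text{and}\quad\E[F(f)]\leq2n\,\E\big[R(f+\ell-s)^{2d}\big]\leq C_1n,
\end{equation}
where $C_1$ depends on neither $x$ nor $L$.

If $|g-g'|\leq\varepsilon$ on $B_{L+1}$, then $\Psi(g'-t)\leq\Psi(g-t-\varepsilon)$ by \eqref{eq:mono}, and so
\[
\Phi(g')-\Phi(g)\leq\frac1s\int_s^{s+\varepsilon}\Psi(g-t)\,dt\leq\frac{L^{2d}}s\,\varepsilon.
\]
Exchanging $g$ and $g'$, we see that $\Phi$ is $(L^{2d}/s)$-Lipschitz for the supremum norm on $B_{L+1}$. In particular, the bounded function $F$ is continuous.

Let $h\in L^2(\R^d)$ and $V_i:=z_i+B_{L+1}$. The Cauchy--Schwarz inequality gives $|q\ast h|^2\leq\norm{q}_1\,(q\ast h^2)$, and $q(y)\leq C(1+\norm{y})^{-\beta}$. Therefore
\[
\sum_i\sup_{V_i}|q\ast h|^2\leq C\int_{\R^d}h(w)^2\sum_i\big(1+\dist(w,V_i)\big)^{-\beta}\,dw\leq CL\norm{h}_2^2.
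\]
The last step holds because the $z_i$ lie on a line at unit spacing and $\beta>1$. Applying Cauchy--Schwarz to the sum over $i$, we obtain
\[
|F(g+q\ast h)-F(g)|\leq\frac{L^{2d}}s\sum_i\sup_{V_i}|q\ast h|\leq CL^{2d}\sqrt{nL}\,\norm{h}_2.
\]
Theorem \ref{thm:conc} with $u=n$, together with \eqref{eq:mean}, proves the proposition with $C_0=C_1+1$.
\end{proof}

\section{Local control near the endpoints and proof of the main theorem}\label{sec:local}

In this section we provide the two good paths required by Proposition \ref{prop:det}, and we conclude.

\subsection{Local control near a point}

The Cameron--Martin formula \cite[Theorem 14.1]{Janson} states that, for $h\in L^2(\R^d)$ and every Borel set $A\subset\mathcal C(\R^d)$,
\[
\Proba{f+q\ast h\in A}=\E\big[Z\,\mathbf 1_{f\in A}\big],\qquad\text{where }Z:=e^{W(h)-\norm{h}_2^2/2}.
\]
Since $\E[Z]=1$, it follows that
\begin{equation}\label{eq:cm}
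\Proba{f+q\ast h\in A}-\Proba{f\in A}\leq\min\Big(1,\tfrac12\sqrt{\operatorname{Var}Z}\Big)\leq\norm{h}_2,
\end{equation}
where we used $\operatorname{Var}Z=e^{\norm{h}_2^2}-1$. We deduce that a connection from $0$ to the boundary of a box usually survives a small change of level, which makes it thick.

\begin{proposition}\label{prop:local}
Let $\ell\in\R$. There exist $c,C>0$ such that, for all $K\geq1$ and $\rho\in(0,1]$,
\[
\Proba{0\connects\partial B_K\text{ but no $\rho$-good path for $f+\ell$ joins $0$ to }\partial B_K}\leq C\rho K^{1+d/2}+Ce^{-cK}.
\]
\end{proposition}

\begin{proof}
Set $\eta:=\rho K$. Let $A_t$ be the open set of functions $g\in\mathcal C(\R^d)$ such that some path in $B_K\cap\{g>-t\}$ joins $0$ to $\partial B_K$. These sets increase with $t$.

If $0\connects\partial B_K$, then $f\in A_{\ell+\eta}$, because the component of $0$ in $\excur$ lies in one path component of the open set $\{f>-\ell-\eta\}$. If $f\in A_{\ell-\eta}$ and $\norm{\nabla f}\leq K$ on $B_{K+1}$, then the corresponding path is $\rho$-good for $f+\ell$. By \eqref{eq:grad}, the probability in the statement is thus at most
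\begin{equation}\label{eq:diff}
\Proba{f\in A_{\ell+\eta}}-\Proba{f\in A_{\ell-\eta}}+Ce^{-cK}.
\end{equation}
Fix $b>0$ with $m:=\int_{B_b}q>0$, and let $h:=\frac{2\eta}m\mathbf 1_{B_{K+b}}$. Since $q\geq0$, we have $q\ast h\geq2\eta$ on $B_K$. Hence $f\in A_{\ell+\eta}$ implies $f+q\ast h\in A_{\ell-\eta}$. By \eqref{eq:cm}, the difference of probabilities in \eqref{eq:diff} is at most $\norm{h}_2\leq C\eta K^{d/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Set
\[
n:=\norm{x},\qquad L:=\lceil\log^2n\rceil,\qquad\rho:=\big(L^d/n\big)^{\frac1{d-1}},
\]
so that $L^d\rho^{1-d}=n$. Take $n$ large enough that $\rho\leq1$ and $x\notin B_{3L}$. Then $0\connects x$ implies both $0\connects\partial B_{3L}$ and $x\connects x+\partial B_{3L}$.

Apply Proposition \ref{prop:sum}, and apply Proposition \ref{prop:local} with $K=3L$ to $f$ and to $f(x+\cdot)$. The three exceptional events have total probability at most
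\[
Cne^{-cL}+e^{-cn/L^{4d+1}}+C\rho L^{1+d/2},
\]
which is $O(n^{-\kappa'})$ for every $\kappa'<\frac1{d-1}$. If $0\connects x$ and none of them occurs, then Proposition \ref{prop:det} applies to $g=f+\ell$ and the points \eqref{eq:zi}. It gives
\[
\dchem(0,x)\leq C_d\Big(\sum_iR_i^{2d}+L^d\rho^{1-d}\Big)\leq C_d(C_0+1)\norm{x}.\qedhere
\]
\end{proof}

\end{document}
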